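\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{pf}{Proof}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\VV{{\mathbb V}}
\def\bS{{\mathbb S}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cT{{\mathcal T}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\Lap{{\mathfrak L}}
\def\nn{{\mathsf n}}
\def\ep{\epsilon}
\def\p{\partial}
\DeclareMathOperator{\rk}{rk}
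\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Minimal equations for generalized Ap\'ery numbers]
{Minimal Differential Equations for the Generalized Ap\'ery Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine, for all $m,p\ge1$, the order of the minimal differential equation of the generating series of the numbers $\sum_k\binom nk^m\binom{n+k}k^p$. For odd $m$, we prove the formula proposed by Bostan--Rivoal--Salvy for the minimal order of the exponential generating series, and show that the degree they propose is an upper bound. We also prove that all these exponential series take transcendental values at all non-zero algebraic points. The proofs use the periods of a two-parameter family of varieties, the saddle-point method and the Laplace transform.
\end{abstract}
\maketitle

\section{Introduction}

For positive integers $m$ and $p$, the generalized Ap\'ery numbers are
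\[
A_{m,p}(n):=\sum_{k=0}^n\binom nk^m\binom{n+k}k^p .
\]
The pairs $(2,1)$ and $(2,2)$ give the sequences in Ap\'ery's irrationality proofs for $\zeta(2)$ and $\zeta(3)$ \cite{ap}. Their generating series satisfy differential equations of orders two and three, which are Picard--Fuchs equations of families of elliptic curves and of K3 surfaces (cf.~\cite{bp}).

For any given pair $(m,p)$, creative telescoping produces a recurrence, and hence a differential equation. This equation is usually not the smallest one, and it is the smallest one that is needed in transcendence theory. For instance, the algorithm of Adamczewski--Rivoal \cite{ar}, which lists the algebraic points where a given $E$-function takes an algebraic value, starts from it. We fix the terminology.

\begin{defn}
Let $f\in\QQ[[z]]$ satisfy a linear differential equation over $\QQ(z)$. The {\it minimal operator} $L_f$ is the non-zero operator in $\QQ[z]\langle\p_z\rangle$ of least order which annihilates $f$ and has coprime coefficients. It is unique up to a scalar. Its {\it degree} is the largest degree of a coefficient. We call it {\it irreducible} if it is so over $\CC(z)$.
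\end{defn}

\begin{defn}
Set $N:=m+p$ and
\[
G_{m,p}(z):=\sum_{n\ge0}A_{m,p}(n)z^n,\qquad
E_{m,p}(z):=\sum_{n\ge0}A_{m,p}(n)\frac{z^n}{n!}.
\]
\end{defn}

Bostan--Rivoal--Salvy gave an efficient minimization algorithm and ran it on the $E$-functions $E_{m,p}$, as far as $(m,p)=(5,5)$. The results led them to the following.

\begin{ques}[Question 5.2 in \cite{brs}]\label{q}
For odd $m$, does the minimal operator of $E_{m,p}$ have order $\lfloor (N+1)^2/4\rfloor$ and degree $\lfloor N(2N^2-3N+4)/12\rfloor$?
\end{ques}

The exact orders known to us come from computations for individual pairs. For example, $L_{E_{3,1}}$ has order $6$ and degree $8$ \cite{brs}, and operators of orders $9$ and $15$ for $G_{3,3}$ and $G_{4,4}$ are found in \cite{hmz}. In this paper we treat the whole family.

\begin{thm}\label{thm:intro}
Let $m,p\ge1$. The minimal operators of $G_{m,p}$ and $E_{m,p}$ are irreducible, and the following hold.
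\begin{enumerate}
\item The order of $L_{G_{m,p}}$ is $\lfloor N^2/4\rfloor$, unless $m=p$ is even, in which case it is $m^2-1$.
\item If $m$ is odd, then $L_{E_{m,p}}$ has order $\lfloor (N+1)^2/4\rfloor$ and degree at most $\lfloor N(2N^2-3N+4)/12\rfloor$.
\item The number $E_{m,p}(\alpha)$ is transcendental for every algebraic $\alpha\ne0$.
\end{enumerate}
\end{thm}

This settles the order in Question~\ref{q}. For the degree we prove only the upper bound; we do not show that it is always attained. The series $G_{m,p}$ belong to a family considered by Bostan--Salvy--Singer \cite{bss}. We recall the formula in (i) as an experimental observation from that line of work, and claim only its proof.

For the proof we insert a weight $y^k$ in the sum. The resulting series is a period of a family of varieties of geometric genus one, so Deligne's semisimplicity theorem gives irreducibility. The rank is read off from the period over a real cycle, whose leading asymptotic term we compute in the spirit of \cite{agis}. To specialize to $y=1$ we deform the summation index, as Straub--Zudilin \cite{sz} do for sums of powers of binomial coefficients, and use a congruence of Lucas type (cf.~\cite{ge}). The order for $E_{m,p}$ is then a count of vanishing cycles. Finally, (iii) combines a theorem of Andr\'e and Beukers with the curvature argument familiar from the theorem of the fixed part \cite{sch}.

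\section{Preliminary}

\subsection{Variations of Hodge structure}
Let $\VV$ be a polarized variation of $\ZZ$-Hodge structure of weight $w$ on a smooth connected quasi-projective variety. We write $\cF^\bullet$ for the Hodge filtration and $\|\cdot\|$ for the Hodge norm, and assume $\cF^{w+1}=0$. The first statement below is Proposition~1.13 in \cite{de}. For the others see Sections~4, 6 and~7 of \cite{sch}.

\begin{prop}\label{prop:hodge}
The following hold.
\begin{enumerate}
\item $\VV_\CC$ is a direct sum of complex subvariations which are irreducible as local systems.
\item The monodromy along a punctured disc is quasi-unipotent. The logarithm $\nn$ of its unipotent part satisfies $\nn^{w+1}=0$ and $\rk\nn^w\le\rk\cF^w$.
\item $\VV$ extends, as a polarized variation, across a smooth divisor around which its monodromy is trivial.
\item On a sector of a punctured disc with coordinate $t$, flat sections of $\VV$ and of $\VV^*$ have norm $O(|\log|t||^K)$ for some $K$ as $t\to0$. Those invariant under the monodromy have bounded norm.
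\item On a curve, let $s$ be a holomorphic section of $\cF^k$ with $\nabla s\in\cF^k\otimes\Omega^1$, and let $\bar s$ be its class in $\cF^k/\cF^{k+1}$. If $\bar s\ne0$, then $\log\|\bar s\|$ is subharmonic.
\end{enumerate}
\end{prop}

The {\it periods} of a holomorphic section of $\VV\otimes\cO$ are its pairings with the flat sections of $\VV_\CC^*$. They form a local system of functions.

\begin{cor}\label{cor:irr}
Suppose that $\cF^w$ has rank one, and let $\bS$ be the summand in {\rm(i)} which contains it. The periods of a non-zero holomorphic section of $\cF^w$ form an irreducible local system, isomorphic to $\bS^*$.
\end{cor}
\begin{pf}
They form a non-zero quotient of $\bS^*$. \qed
\end{pf}

\subsection{Modules over the Weyl algebra}
Set $\cD:=\CC[t]\langle\p_t\rangle$. Let $g\ne0$ be a solution of an irreducible Fuchsian equation of order at least two, with solution space $\cW$ and local monodromies $T_a$, $a\in\PP^1$.

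\begin{prop}\label{prop:weyl}
Suppose that no solution is meromorphic with a pole at a point of $\CC$. Then $M:=\cD g$ is a simple module, and
\begin{align}
\dim_{\CC(\p_t)}\CC(\p_t)\otimes_{\CC[\p_t]}M&=\sum_{a\in\CC}\rk(T_a-1),\label{eq:fourier}\\
\dim_{\CC(t\p_t)}\CC(t\p_t)\otimes_{\CC[t\p_t]}M[t^{-1}]&=\sum_{a\in\CC^\times}\rk(T_a-1),\label{eq:mellin}\\
2\dim\cW&\le\sum_{a\in\PP^1}\rk(T_a-1).\label{eq:scott}
\end{align}
\end{prop}
\begin{pf}
Let $M'\subset M$ be a simple submodule. By irreducibility, the module $(\CC(t)\otimes M)/M'$ is torsion over $\CC[t]$, so it is a direct sum of modules $\CC((t-a))/\CC[[t-a]]$. If $g\notin M'$, one of the projections does not kill $g$. Since $t-a$ is invertible on $\CC(t)\otimes M$, this projection lifts to a homomorphism $\CC(t)\otimes M\to\CC((t-a))$. The image of $g$ is a solution with a pole, and it converges because the equation is Fuchsian. This contradiction shows that $M=M'$.

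Thus $M$ is the middle extension of its generic fibre, and its space of vanishing cycles at $a$ has dimension $\rk(T_a-1)$. Now \eqref{eq:fourier} and \eqref{eq:mellin} are the formulas for the ranks of the Fourier transform and the Mellin transform of a regular holonomic module; see Chapter~V of \cite{ma} and \cite{ls}, respectively. The inequality \eqref{eq:scott} is Scott's \cite{sco}. \qed
\end{pf}

On series involving $\log x$, we write $\nn:=\p/\p(\log x)$, the powers of $x$ being held fixed.

\begin{lem}\label{lem:jordan}
Let $W\subset\CC[[x]][\log x]$ be a finite-dimensional space stable under $\nn$. Suppose that the $j$ largest Jordan blocks of $\nn$ have sizes at most $d_1,\dots,d_j$, where $d_j>0$. Expand the exterior product of a basis of $W$ in the monomials $x^e(\log x)^l$, and let $\Sigma$ be a set of monomials which occurs. Then at most $d_1+\dots+d_j$ members of $\Sigma$ have $e<j$. If this bound is attained, then $\Sigma$ contains $1,x,\dots,x^{j-1}$.
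\end{lem}
\begin{pf}
Let $W_j$ be the image of $W$ modulo $x^j$. The kernel of $\nn$ on $W_j$ lies in the span of $1,\dots,x^{j-1}$, so $W_j$ has at most $j$ blocks. As it is a quotient of $W$, we get $\dim W_j\le d_1+\dots+d_j$. The coefficient functionals of the members of $\Sigma$ with $e<j$ are independent on $W_j$, which proves the bound. In the case of equality they form a basis of $W_j^*$, and $W_j$ has $j$ blocks. Then $W_j$ contains each of $1,\dots,x^{j-1}$, and each must be detected by one of the functionals. \qed
\end{pf}

\subsection{Values of $E$-functions}
The following result rests on Andr\'e's theory of $E$-operators \cite{an}.

\begin{prop}[Theorem 2.5 in \cite{be}]\label{prop:ab}
If an $E$-function vanishes at an algebraic point $\alpha\ne0$, then all solutions of its minimal differential equation vanish at $\alpha$.
\end{prop}

\begin{cor}\label{cor:ab}
Let $f\in\QQ[[z]]$ be a non-polynomial $E$-function with $L_f$ irreducible. If $\alpha\ne0$ and $f(\alpha)$ are algebraic, then all solutions of $L_f$ vanish at $\alpha$.
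\end{cor}
\begin{pf}
The functions $f$ and $1$ generate non-isomorphic simple differential modules. If $f(\alpha)\ne0$, every operator which kills $f-f(\alpha)$ therefore kills $1$, contrary to Proposition~\ref{prop:ab}. Hence $f(\alpha)=0$, and the proposition applies to $f$. \qed
\end{pf}

For $N=2$ we have $G_{1,1}=(1-6z+z^2)^{-1/2}$ and $E_{1,1}=e^{3z}I_0(2\sqrt2z)$, with $I_0$ the Bessel function. The latter has the irreducible operator $z\p_z^2+(1-6z)\p_z+z-3$, which is non-singular on $\CC^\times$. With Corollary~\ref{cor:ab}, this gives Theorem~\ref{thm:intro} for $N=2$. From now on we assume $N\ge3$, and set
\[
w:=N-2,\qquad r:=\lfloor N^2/4\rfloor,\qquad R:=\lfloor (N+1)^2/4\rfloor=r+\lceil N/2\rceil .
\]

\section{Periods of a two-parameter family}

\subsection{The family and its holomorphic form}
Put $z_i:=(1+x_i)^{-1}$ for $1\le i\le m$ and $z_i:=1-x_i$ for $m<i\le N$. Let $U\subset(\CC^\times)^N$ be the open set where all $z_i$ are finite and non-zero. Define
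\begin{gather*}
\pi=(z,y):=\Bigl(\prod_i z_i,\ \prod_i x_i\Bigr):U\longrightarrow(\CC^\times)^2,\\
\omega:=\prod_{i>m}\frac1{1-x_i}\cdot\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_N}{x_N},\qquad
\Omega:=\frac{\omega}{d\log z\wedge d\log y}.
\end{gather*}
The map $\pi$ is dominant. Let $B\subset(\CC^\times)^2$ be the complement of a curve containing the lines $y=\pm1$, chosen so that over $B$ the map $\pi$ is smooth and has a smooth projective compactification with relative normal crossing boundary. We denote a fibre by $X$ and its compactification by $\widetilde X$; they have dimension $w$. Let $\VV$ be the variation of the primitive part of $H^w(\widetilde X)$.

\begin{lem}\label{lem:L2}
There is a constant $C$ such that, for almost all $y$,
\[
|y|^{1/2}\int_{\CC}\Bigl(\int_{X_{z,y}}|\Omega|^2\Bigr)\frac{d^2z}{|z|}\le C .
\]
\end{lem}
\begin{pf}
Put $\varphi_\pm(x):=|x|^{1/2}/|1\pm x|$. With respect to Haar measure, $|z||y|^{1/2}|\omega|^2$ has the density $\prod_{i\le m}\varphi_+(x_i)\prod_{i>m}\varphi_-(x_i)$. By Fubini's theorem, the left side is almost everywhere a constant multiple of the convolution $\varphi_+^{*m}*\varphi_-^{*p}$ on $\CC^\times$. Since $\varphi_\pm\in L^1\cap L^{3/2}$ and $N\ge3$, this is bounded by Young's inequality. \qed
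\end{pf}

\begin{prop}
The bundle $\cF^w$ of $\VV$ has rank one and is spanned by $\Omega$.
\end{prop}
\begin{pf}
By Lemma~\ref{lem:L2}, $\Omega$ is square integrable on almost every fibre, so it has no pole along the boundary.

The fibre $X$ is open in the subscheme $\overline X\subset(\PP^1)^N$ defined by
\[
\prod_i x_i=y,\qquad z\prod_{i\le m}(1+x_i)=\prod_{i>m}(1-x_i).
\]
Both equations have degree $(1,\dots,1)$, the first is irreducible, and they are not proportional. Hence $\overline X$ is a complete intersection with $\omega_{\overline X}\cong\cO_{\overline X}$. The Koszul complex gives $h^0(\cO_{\overline X})=1$, since $N\ge3$. After a birational modification, $\widetilde X$ maps to $\overline X$. The trace map $H^0(\omega_{\widetilde X})\to H^0(\omega_{\overline X})$ is the identity over the dense open set $X\subset\widetilde X$, so it is injective. Thus $h^{w,0}(\widetilde X)\le1$. \qed
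\end{pf}

Let $\cH=\cH_{m,p}$ be the local system of the periods of $\Omega$. By Corollary~\ref{cor:irr}, it is irreducible and dual to a summand $\bS\subset\VV_\CC$. The substitution $x_i\mapsto-x_i$ exchanges the two groups of variables, and gives
\begin{equation}\label{eq:sym}
\cH_{m,p}=\bigl\{z^{-1}\Phi(z^{-1},(-1)^Ny)\ \big|\ \Phi\in\cH_{p,m}\bigr\}
\end{equation}
on a Zariski open set.

Consider the real domain $\Gamma:=(0,\infty)^m\times(0,1)^p\subset U$. The map $\pi:\Gamma\to\RR_{>0}^2$ is proper. Indeed, $0<z_i<1$ on $\Gamma$, so a lower bound for $z$ keeps each $x_i$ away from the upper end of its interval, and a lower bound for $y$ then keeps it away from $0$. The fibres over $B\cap\RR_{>0}^2$ are thus compact cycles, and they define a non-zero period
\begin{equation}
\psi(z,y):=\int_{\Gamma\cap X_{z,y}}\Omega\ \ge0 .
\end{equation}

\begin{prop}\label{prop:horn}
Put $\theta_z:=z\p_z$ and $\theta_y:=y\p_y$. Every $\Phi\in\cH$ satisfies
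\begin{subequations}
\begin{align}
\theta_y^N\Phi&=(\theta_z-\theta_y+1)^m(\theta_z+\theta_y)^p(y\Phi),\label{eq:H1}\\
\theta_z^p(\theta_z-\theta_y)^m\Phi&=\theta_z^m(\theta_z+\theta_y)^p(z\Phi).\label{eq:H2}
\end{align}
\end{subequations}
\end{prop}
\begin{pf}
By irreducibility it suffices to treat $\psi$. Write $[f]:=\int_{\Gamma\cap X}f\Omega$. If $v$ is a vector field and $Lie_v(f\omega)=f'\omega$, the Gelfand--Leray formula gives
\[
[f']=\theta_z[f\,v(\log z)]+\theta_y[f\,v(\log y)].
\]
Let $f$ be independent of $x_i$. For $i\le m$, the fields $x_i(1+x_i)\p_i$ and $x_i\p_i$ give
\[
\theta_y[f]=(\theta_z-\theta_y+1)[x_if],\qquad(\theta_z-\theta_y)[f]=\theta_z[z_if].
\]
For $i>m$, the field $x_i(1-x_i)\p_i$ gives
\[
\theta_y[f]=(\theta_z+\theta_y)[x_if],\qquad\theta_z[f]=(\theta_z+\theta_y)[z_if].
\]
Applying the relations on the left successively for $i=1,\dots,N$, we get \eqref{eq:H1}. Those on the right give \eqref{eq:H2}. \qed
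\end{pf}

\subsection{Expansions of the periods}
For a large integer $K$ and a small $\delta>0$, the set
\[
\Pi:=\{0<|z|<\delta,\ 0<|y/z^K|<\delta\}
\]
is contained in $B$. By the regularity of the Gauss--Manin connection, a period has on $\Pi$ an expansion $\sum P_{a,b}(\xi,\zeta)z^ay^b$. Here the $P_{a,b}$ are polynomials in $\xi:=\log z$ and $\zeta:=\log y$, and the exponents are rational numbers with $b$ and $a+Kb$ bounded below. Put $\ep:=\p/\p\xi$, $\eta:=\p/\p\zeta$ and $(x)_j:=\Gamma(x+j)/\Gamma(x)$ for $j\in\ZZ$.

\begin{prop}\label{prop:exp}
The map $\Phi\mapsto P_{0,0}$ identifies the space of periods on $\Pi$ with a subspace $\cP\subset\CC[\xi,\zeta]$ stable under $\ep$ and $\eta$. The period corresponding to $P\in\cP$ is
\begin{equation}\label{eq:frob}
\Phi_P=\sum_{n,k\ge0}\bigl(c_{n,k}(\ep,\eta)P\bigr)z^ny^k,\qquad
c_{n,k}:=\frac{(1+\ep)_n^{m-p}\,(1+\ep+\eta)_{n+k}^p}{(1+\eta)_k^N\,(1+\ep-\eta)_{n-k}^m}.
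\end{equation}
All elements of $\cP$ have degree at most $w$, and $\dim\cP\le r$. If $m\ge p$, the terms with $k>n$ vanish.
\end{prop}
\begin{pf}
Proposition~\ref{prop:horn} gives
\begin{align*}
(b+\eta)^NP_{a,b}&=(a-b+1+\ep-\eta)^m(a+b+\ep+\eta)^pP_{a,b-1},\\
(a+\ep)^p(a+\ep-\eta)^mP_{a,0}&=(a+\ep)^m(a+\ep+\eta)^pP_{a-1,0}.
\end{align*}
The operators on the left are invertible on polynomials for $b\ne0$ and for $a\ne0$, respectively. Hence only non-negative integers occur as exponents, and \eqref{eq:frob} follows. The group $\pi_1(\Pi)$ acts by translating $(\xi,\zeta)$ by $2\pi\sqrt{-1}\,\ZZ^2$, so $\cP$ is stable under $\ep$ and $\eta$.

Proposition~\ref{prop:hodge}(ii), applied to the arcs $s\mapsto(s^a,s^b)$ with $b>Ka>0$, gives $(a\ep+b\eta)^{w+1}\cP=0$. This bounds the degrees.

The invariants of $\pi_1(\Pi)$ in $\cP$ are the constants. The polarization identifies $\cH^*$ with the complex conjugate of $\cH$, so the coinvariants also have dimension one. By Nakayama's lemma, $\cP$ is spanned by the derivatives of one polynomial. Put $j:=\lfloor N/2\rfloor$. There are $\binom{j+1}2$ derivatives of order less than $j$, and the others have degree at most $w-j$. Therefore
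\[
\dim\cP\le\binom{j+1}2+\binom{N-j}2=r .
\]

The constant $P=1$ gives the period
\begin{equation}
G(z,y):=\Phi_1=\sum_{n\ge0}\sum_{k=0}^n\binom nk^m\binom{n+k}k^pz^ny^k .
\end{equation}
If $m\ge p$, this series satisfies $(\theta_z-\theta_y)^m\Phi=\theta_z^{m-p}(\theta_z+\theta_y)^p(z\Phi)$. By irreducibility so do all periods, and hence $(\ep-\eta)^m\cP=0$. For $k>n$, $c_{n,k}$ is divisible by $(\ep-\eta)^m$. \qed
\end{pf}

\subsection{The real cycle}
Define numbers $h_j$ by
\[
h(x):=\frac{(1+x)^p}{(1-x)^m}=\sum_{j\ge0}h_jx^j .
\]

\begin{lem}\label{lem:top}
Write $\psi=\Phi_P$ on $\Pi\cap\RR_{>0}^2$. The part of $P$ of degree $w$ is
\[
P_w=(-1)^w\sum_{j=1}^{N-1}h_j\frac{\xi^{j-1}\zeta^{N-1-j}}{(j-1)!\,(N-1-j)!}.
\]
\end{lem}
\begin{pf}
For $t>0$, let $\mu_t$ be the image of the measure $t^{-N}\omega|_\Gamma$ under the map $(a,b):=-t^{-1}(\log z,\log y)$. Its density $t^{-w}\psi(e^{-ta},e^{-tb})$ tends to $P_w(-a,-b)$ as $t\to\infty$, locally uniformly in the cone $b>Ka>0$.

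For $0<\operatorname{Re}s<\operatorname{Re}\nu$, the Laplace transform of $\mu_t$ is a product of beta integrals, and
\[
\int e^{-\nu a-sb}d\mu_t=t^{-N}{\rm B}\Bigl(\frac st,\frac{\nu-s}t\Bigr)^m{\rm B}\Bigl(\frac st,\frac\nu t\Bigr)^p
\longrightarrow s^{-N}h(s/\nu).
\]
By L\'evy's continuity theorem applied to $e^{-2a-b}\mu_t$, the measures $\mu_t$ converge vaguely to the measure with this transform. Partial fractions give
\[
s^{-N}h(s/\nu)=\sum_{j=0}^{N-1}h_j\nu^{-j}s^{j-N}+\sum_{l=1}^m\beta_l\,\nu^{l-N}(\nu-s)^{-l}
\]
with constants $\beta_l$. The second sum is the transform of a signed measure supported in $b\le0$, and the term $j=0$ is that of a measure supported on $a=0$. On the open positive quadrant, the limit thus has the density $\sum_{j=1}^{N-1} h_ja^{j-1}b^{N-1-j}/((j-1)!\,(N-1-j)!)$. Comparing the two limits proves the lemma. \qed
\end{pf}

\begin{prop}\label{prop:lef}
We have $\dim\cP=r$. Let $\cQ=\bigoplus\cQ_j$ be the graded space associated with the filtration of $\cP$ by degree. For $0\le j\le w/2$, the map $\ep^{w-2j}:\cQ_{w-j}\to\cQ_j$ is an isomorphism of spaces of dimension $j+1$. The operator $\ep$ on $\cP$ has $\lfloor N/2\rfloor$ Jordan blocks, of sizes $N-1,N-3,\dots$, and its kernel consists of the polynomials in $\zeta$ of degree less than $\lfloor N/2\rfloor$.
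\end{prop}
\begin{pf}
Put $d:=j+1$. The pairing $(f,f')\mapsto\ep^{w-2j}ff'P_w$ on forms of degree $j$ in $\ep,\eta$ has the matrix $\pm(h_{N-1-i-l})_{0\le i,l<d}$. By the Jacobi--Trudi formula, its determinant is, up to sign, the supersymmetric Schur function
\[
s_\lambda(1^m/1^p)=\sum_{\mu\subset\lambda}s_\mu(1^m)\,s_{\lambda'/\mu'}(1^p)
\]
of the rectangle $\lambda$ with $d$ rows and $N-d$ columns (see the examples in Sections I.3 and I.5 of \cite{mac}). All terms are non-negative. Let $\mu$ consist of the first $\min(d,m)$ rows. Then $\lambda/\mu$ is empty or is a rectangle with $N-d<p$ columns, so this term is positive. Hence the pairing is non-degenerate.

It follows that the derivatives of $P_w$ span spaces of dimension $j+1$ in the degrees $w-j$ and $j$, and that $\ep^{w-2j}$ maps the first onto the second. These spaces lie in $\cQ$ and have total dimension $r$, so they exhaust $\cQ$ by Proposition~\ref{prop:exp}. Thus the degree filtration is, up to indexing, the weight filtration of the nilpotent operator $\ep$, and this gives the Jordan type. Finally, $\ker\ep$ is a subspace of $\CC[\zeta]$ of dimension $\lfloor N/2\rfloor$ which is stable under $\eta$. \qed
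\end{pf}

\begin{cor}\label{cor:rational}
The summand $\bS$ is defined over $\QQ$. In particular, it comes from a polarized variation of $\ZZ$-Hodge structure.
\end{cor}
\begin{pf}
Since $P_w\ne0$, there is an arc in $\Pi$ for which $\nn^w\ne0$ on $\bS$. By Proposition~\ref{prop:hodge}(ii), the image of $\nn^w$ on $\VV_\CC$ is a rational line, which lies in $\bS$. Its monodromy translates span $\bS$. \qed
\end{pf}

\section{Restriction to the lines $y=\pm1$}

Let $y_0\in\{1,-1\}$; both signs are needed because of \eqref{eq:sym}. Let $C$ be the line $y=y_0$ in $(\CC^\times)^2$, minus the points of the other components of the complement of $B$.

\subsection{Irreducibility}

\begin{lem}\label{lem:cont}
Suppose that $m\ge p$ or $y_0=(-1)^{m+1}$. Continuation along the segment from $y=0$ to $y=y_0$ turns each $\Phi_P$ into a polynomial in $\log z$ whose coefficients are holomorphic near $(0,y_0)$.
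\end{lem}
\begin{pf}
For small complex $\ep,\eta$, the quotients of consecutive terms give $|c_{n,k}|\le C_0^{n+k}\binom{n+k}k^N\le C_1^{n+k}$. So the power series in \eqref{eq:frob} converge in a bidisc. If $m\ge p$, only the terms with $k\le n$ occur, and the series converge for $|y|<2$ and small $z$.

In the other case, let $\phi_n(y)$ be the coefficient of $z^n$ in $\Phi_P$. It takes values in the polynomials in $\xi$ of degree at most $w$, and by \eqref{eq:H1},
\[
\theta_y^N\phi_n=y(n+\ep-\theta_y)^m(n+1+\ep+\theta_y)^p\phi_n .
\]
The leading coefficient of this equation is $1-(-1)^my$. Hence the vector $((n+1)^{-j}\theta_y^j\phi_n)_{0\le j<N}$ satisfies a first order system whose matrix is $O(n+1)$ on compact subsets of $\CC\setminus\{0,(-1)^m\}$. By Gronwall's inequality, the exponential bound in $n$ propagates from the bidisc to a neighbourhood of the segment. \qed
\end{pf}

\begin{prop}\label{prop:restr}
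For all $m,p$, the variation $\bS$ and its section $\Omega$ extend across $C$. The restrictions of the periods to $C$ form an irreducible local system $\cV(y_0)$. It is the solution space of the minimal operator of $G(z,y_0)$, and this operator is Fuchsian.
\end{prop}
\begin{pf}
By Lemma~\ref{lem:cont}, together with \eqref{eq:sym} if $m<p$, all periods are holomorphic near some point of $C$. So the monodromy of $\bS$ around $C$ is trivial, and $\bS$ extends by Corollary~\ref{cor:rational} and Proposition~\ref{prop:hodge}(iii). The negative Laurent coefficients of $\Omega$ along $C$ vanish on an open subset of $C$, hence everywhere. Thus $\Omega$ extends as a section of $\cF^w$.

The period $G(z,y)$ converges for $|y|<2$ and small $z$, so $G(z,y_0)$ is a non-zero element of $\cV(y_0)$. Corollary~\ref{cor:irr}, applied to $\bS|_C$, shows that $\cV(y_0)$ is irreducible. It is therefore spanned by the branches of $G(z,y_0)$. As the generating series of a binomial sum, $G(z,y_0)$ is the diagonal of a rational function \cite{bls}. Its minimal operator divides a Picard--Fuchs operator, so it is Fuchsian. By Schlesinger's density theorem, a monodromy invariant space of solutions of a Fuchsian operator is the solution space of a right factor. Minimality now gives the assertion. \qed
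\end{pf}

\subsection{The rank}

\begin{prop}\label{prop:rank}
The rank of $\cV(y_0)$ is $r-1$ if $m=p$ and $y_0=(-1)^m$, and is $r$ otherwise.
\end{prop}
\begin{pf}
By \eqref{eq:sym} we may assume $m\ge p$, so that $m\ge2$ and $\lfloor N/2\rfloor\le m$. Let $\mathcal K\subset\cP$ be the kernel of $P\mapsto\Phi_P|_{y=y_0}$. It is stable under $\ep$, so we first determine $\mathcal K\cap\ker\ep$. The space $\ker\ep$ has the basis $(\zeta-\log y_0)^i/i!$, $0\le i<\lfloor N/2\rfloor$. The corresponding restrictions are $\sum_nA^{(i)}(n)z^n$, where
\[
A^{(i)}(n):=[\eta^i]\sum_{k=0}^nc_{n,k}(0,\eta)\,y_0^k\ \in\QQ .
\]

Let $\ell$ be an odd prime. For $0\le k\le\ell$, the series $c_{\ell,k}(0,\ell\eta)$ is the product of $\binom\ell k^m\binom{\ell+k}k^p$ and of integer powers of factors $1\pm\ell\eta/j$ with $1\le j\le2\ell$. Modulo $\ell$, it vanishes for $0<k<\ell$. For $k=0$ and $k=\ell$ it reduces to
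\[
c_{1,0}(0,\eta)=\frac{(1+\eta)^p}{(1-\eta)^m},\qquad c_{1,1}(0,\eta)=\frac{(2+\eta)^p}{(1+\eta)^m},
\]
respectively. Hence $\ell^iA^{(i)}(\ell)\equiv A^{(i)}(1)\pmod\ell$. Suppose that $A^{(i)}$ is a linear combination of the $A^{(j)}$ with $j<i$; we may take the coefficients rational. Evaluating at large primes $\ell$ and multiplying by $\ell^i$, we get $A^{(i)}(1)=0$.

Now $A^{(i)}(1)=h_i+(-1)^iy_0h_i'$, where $h_i':=[\eta^i](2-\eta)^p(1-\eta)^{-m}$. We have
\[
h_i=\sum_{j=0}^p\binom pj[\eta^{i-j}](1-\eta)^{-m},\qquad
h_i'=\sum_{j=0}^p\binom pj[\eta^i](1-\eta)^{j-m}.
\]
For $j\le i$, the quotient of the $j$-th term of $h_i'$ by that of $h_i$ is $\binom{m-1}j/\binom ij\ge1$. For $j>i$, the term of $h_i$ vanishes and that of $h_i'$ is non-negative. The terms with $j=1$ then show that $h_i'>h_i>0$ for $i<m-1$. For $i=m-1$ all terms agree. So $A^{(i)}(1)=0$ only if $i=m-1$ and $y_0=(-1)^m$. The index $m-1$ is less than $\lfloor N/2\rfloor$ only if $m=p$. Outside the exceptional case we conclude that $\mathcal K\cap\ker\ep=0$, and hence $\mathcal K=0$.

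Let $m=p$ and $y_0=(-1)^m$. For $\rho_n(s):=(s+1)_n/(s(s-1)\cdots(s-n))$ we have
\[
c_{n,k}(0,\eta)y_0^k=(-1)^{mn}\eta^m\rho_n(k+\eta)^m .
\]
Thus $\pm A^{(m-1)}(n)$ is the sum of the residues of $\rho_n^m$. It vanishes, since $\rho_n^m=O(s^{-2})$ at infinity. So $\mathcal K\cap\ker\ep$ is a line, spanned by a polynomial $P$ of degree $m-1=w/2$. If $\mathcal K$ were larger, we would have $P=\ep P'$ with $\ep^2P'=0$. Proposition~\ref{prop:lef} would give $\deg P'\le w/2$, which is impossible. Hence $\dim\mathcal K=1$. \qed
\end{pf}

\subsection{Local behaviour}
We now drop the indices $m,p$ from $A$, $G$ and $E$. Put $t:=1/z$ and
\[
g(t):=t^{-1}G(t^{-1})=\sum_{n\ge0}A(n)t^{-n-1},\qquad\sigma:=z\Omega|_{y=1}.
\]
The span $\cW$ of the branches of $g$ is the space of periods of $\sigma$.

\begin{cor}\label{cor:local}
Let $m$ be odd. The elements of $\cW$ lie in $\CC\{t\}[\log t]$ near $t=0$ and in $t^{-1}\CC\{t^{-1}\}[\log t]$ near $t=\infty$. At both points, $\nn$ has Jordan blocks of sizes $N-1,N-3,\dots$.
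\end{cor}
\begin{pf}
Lemma~\ref{lem:cont} applies to $(m,p)$ with $y_0=1$, and to $(p,m)$ with $y_0=(-1)^N=(-1)^{p+1}$. In both cases restriction is injective by Proposition~\ref{prop:rank}. The assertion follows from \eqref{eq:sym} and Proposition~\ref{prop:lef}. \qed
\end{pf}

\begin{prop}\label{prop:growth}
For all $m,p$, the module $M:=\cD g$ is simple, and \eqref{eq:fourier}--\eqref{eq:scott} hold for it. For some $K$, the elements of $\cW$ are $O(|t-a|^{-1}|\log|t-a||^K)$ on sectors at each $a\in\CC$, and $O(|t|^{-1/2}(\log|t|)^K)$ on sectors at infinity.
\end{prop}
\begin{pf}
The Hodge norm of $\Omega$ is continuous across $C$. So Lemma~\ref{lem:L2} and Fatou's lemma give
\[
\int_\CC\|\sigma\|^2\frac{d^2t}{|t|}<\infty .
\]
By Proposition~\ref{prop:hodge}(iv), each element of $\cW$ is bounded on sectors by $\|\sigma\|$ times a power of the logarithm. Its leading exponent is therefore at least $-1$ at a finite point, and at most $-1/2$ at infinity. An element which is single-valued near $a\in\CC$ is bounded by a multiple of $\|\sigma\|$. It is square integrable, and so has no pole. Hence Proposition~\ref{prop:weyl} applies. \qed
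\end{pf}

\section{Saddle points and vanishing cycles}

In this section $m$ is odd. The saddle-point equation for the sum $A(n)$, in the variable $x=k/n$, is
\[
\chi(x):=(1-x)^m(1+x)^p-x^N=0 .
\]
The polynomial $\chi$ has degree $N$, and does not vanish at $0,\pm1$. For a root $x$, put $\lambda(x):=h(x)=(1+x)^p(1-x)^{-m}$.

\begin{lem}\label{lem:irrational}
The roots of $\chi$ are simple, and none of the numbers $\lambda(x)$ is rational.
\end{lem}
\begin{pf}
The reciprocals $u=1/x$ are the roots of $(u-1)^m(u+1)^p=1$. They are non-zero algebraic integers, and $u\pm1$ are units. A multiple root would equal $(p-m)/N$, which is not a non-zero integer.

Suppose $m\ge p$. Then $\lambda=u^{m-p}(u-1)^{-2m}$ is a non-zero algebraic integer. Replacing $u$ by a conjugate, we may assume $|u-1|\ge1$. Equality would force $|u+1|=1$ and $u=0$. So $|u-1|>1>|u+1|$, whence $|u|<|u-1|$ and $|\lambda|<1$. Thus $\lambda\notin\QQ$. For $m<p$ we argue in the same way with $\lambda^{-1}=u^{p-m}(u+1)^{-2p}$. \qed
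\end{pf}

The summand $a(n,k):=\binom nk^m\binom{n+k}k^p$ satisfies
\begin{subequations}\label{eq:rec}
\begin{align}
(k+1)^Na(n,k+1)&=(n-k)^m(n+k+1)^pa(n,k),\label{eq:rec1}\\
(n+1)^p(n+1-k)^ma(n+1,k)&=(n+1)^m(n+1+k)^pa(n,k).\label{eq:rec2}
\end{align}
\end{subequations}
Put $S_j(n):=\sum_k(k/n)^ja(n,k)$, so that $S_0=A$. Multiplying \eqref{eq:rec1} by $(k+1)^jn^{-N-j}$ and summing over $k$, we express $S_{N+j}$ in terms of the lower $S_i$, with coefficients in $\QQ[1/n]$. At $n=\infty$ this relation corresponds to the polynomial $x^j\chi(x)$. Next multiply \eqref{eq:rec2} by $k^j(n+1)^{-N-j}$ for $0\le j<N$, sum over $k$, and reduce. Since $1\pm x$ are invertible modulo $\chi$, the vector $S=(S_0,\dots,S_{N-1})^T$ satisfies, for large $n$, a system
\begin{equation}\label{eq:system}
S(n+1)=\Lambda(n)S(n),\qquad\Lambda\in GL_N(\QQ(n)).
\end{equation}
The matrix $\Lambda$ is regular at infinity, and $\Lambda(\infty)$ represents multiplication by $h(x)$ on $\QQ[x]/(\chi)$. Its eigenvalues are the $\lambda(x)$.

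Let $\cT$ be the difference module of \eqref{eq:system} over $\QQ(n)$, with basis $e_0,\dots,e_{N-1}$. It maps to the germs of sequences at $n=\infty$ by $e_j\mapsto S_j$.

\begin{prop}\label{prop:van}
The local monodromies of $\cW$ satisfy
\[
\sum_{a\in\CC^\times}\rk(T_a-1)=N .
\]
Moreover, $e_0$ generates $\cT$, and every recurrence operator which annihilates $A(n)$ for large $n$ annihilates $e_0$.
\end{prop}
\begin{pf}
Denote the sum by $\rho$. By \eqref{eq:mellin}, it is the dimension over $\QQ(n)$ of the span of the shifts of the germ of $A$. This span is a subquotient of $\cT$. By Corollary~\ref{cor:local}, both $T_0-1$ and $T_\infty-1$ have rank $r-\lfloor N/2\rfloor$. So \eqref{eq:scott} gives
\[
\rho\ge2\lfloor N/2\rfloor\ge N-1 .
\]
If $\rho=N-1$, then $\cT$ has a submodule of dimension $1$ or $N-1$. Intersect it with the lattice spanned by the $e_j$ over the local ring at $n=\infty$, and reduce modulo $1/n$. We obtain a rational subspace of the same dimension which is stable under $\Lambda(\infty)$. Then $\Lambda(\infty)$ has a rational eigenvalue, contrary to Lemma~\ref{lem:irrational}. Hence $\rho=N$, and the subquotient is all of $\cT$. \qed
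\end{pf}

\begin{prop}\label{prop:saddle}
There are $N$ linearly independent formal series
\[
\lambda(x)^n\,n^{-(N-1)/2}\bigl(1+b_1(x)n^{-1}+b_2(x)n^{-2}+\cdots\bigr),\qquad\chi(x)=0,
\]
which are annihilated by every recurrence operator that annihilates $A(n)$ for large $n$.
\end{prop}
\begin{pf}
Fix a root $x_0$. For $s=nx$ with $x$ near $x_0$, and $l\in\ZZ$, consider
\[
\tilde a(n,s):=\frac{\Gamma(n+1)^{m-p}\,\Gamma(n+s+1)^p}{\Gamma(s+1)^N\,\Gamma(n-s+1)^m}\,e^{2\pi\sqrt{-1}\,ls}.
\]
If the argument $v$ of a factor tends to $-\infty$ at $x=x_0$, we replace $\Gamma(v)$ by $e^{\pi\sqrt{-1}\,v}/\Gamma(1-v)$, which has the same functional equation. Then $\tilde a$ satisfies \eqref{eq:rec}. Stirling's formula gives a uniform expansion
\[
\tilde a(n,nx)\sim n^{-N/2}e^{n\phi(x)}\bigl(a_0(x)+a_1(x)n^{-1}+\cdots\bigr),\qquad a_0(x_0)\ne0,
\]
where $e^{\phi'}=(1-x)^m(1+x)^px^{-N}$ and $e^{\phi-x\phi'}=h(x)$. Choose $l$ so that $\phi'(x_0)=0$. Since the root is simple, $\phi''(x_0)\ne0$.

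Let $\gamma$ be a short arc of steepest descent through $x_0$. By the saddle-point method, there are full asymptotic expansions
\[
\int_{n\gamma}(s/n)^j\,\tilde a(n,s)\,ds\sim c\,\lambda(x_0)^nn^{-(N-1)/2}\bigl(x_0^j+O(n^{-1})\bigr),
\]
with $c\ne0$ independent of $j$. Shifting the contour by $1$, or replacing it by $(n+1)\gamma$, changes these integrals by exponentially smaller terms. So the expansions satisfy the relations which led to \eqref{eq:system}, and give a formal solution of that system. The $N$ solutions obtained in this way are independent, because their leading vectors $(x_0^j)_j$ are. By Proposition~\ref{prop:van}, their components with $j=0$ are independent and satisfy all recurrences of $A$. \qed
\end{pf}

\section{Main Theorem}

Define the formal Laplace transform $\Lap$ by
\[
t^s\longmapsto\frac{z^{-s-1}}{\Gamma(-s)}
\]
and by the derivatives of this rule with respect to $s$ at integers. It carries $t$, $\p_t$, $\nn$ to $\p_z$, $-z$, $-\nn$. It maps $t^j\CC[\log t]$ onto $z^{-j-1}\CC[\log z]$, with kernel $0$ for $j<0$ and $\CC t^j$ for $j\ge0$. We have $\Lap g=E$. Since $M$ is simple, $\Lap$ maps it isomorphically onto
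\[
\widehat M:=\CC[z]\langle\p_z\rangle E .
\]
Thus $\widehat M$ is simple, and $L_E$ is irreducible for all $m,p$.

Multiply $L_G$ by a power of $z$ so that it takes the form $\sum_{j=0}^Jz^jq_j(\theta_z)$ with $q_0\ne0$. As it is Fuchsian, $\deg q_j\le\deg q_0$. Comparison of coefficients shows that $E$ is annihilated by
\begin{equation}\label{eq:Eop}
\sum_{j=0}^Jz^jq_j(\theta_z)\prod_{i=0}^{J-j-1}(\theta_z-i).
\end{equation}
This operator is regular singular at $0$ and non-singular on $\CC^\times$. Hence $\widehat M$ is a vector bundle with connection on $\CC^\times$, and the solutions of $L_E$ have no singularities there.

\begin{prop}\label{prop:order}
If $m$ is odd, then $L_E$ has order $R$.
\end{prop}
\begin{pf}
The order is the left side of \eqref{eq:fourier}. By Proposition~\ref{prop:van} and Corollary~\ref{cor:local}, it equals $N+r-\lfloor N/2\rfloor=R$. \qed
\end{pf}

\begin{lem}\label{lem:Elocal}
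Let $m$ be odd, and put $c:=\lceil N/2\rceil$.
\begin{enumerate}
\item The solutions of $L_E$ at $0$ lie in $\CC\{z\}[\log z]$. For $j\le c$, the $j$-th largest Jordan block of $\nn$ on them has size at most $N-2j+2$.
\item At infinity, $L_E$ has a basis of formal solutions of the following kind. There are $N$ elements in the spaces $e^{\lambda(x)z}z^{-(N-1)/2}\CC[[z^{-1}]]$. The other $R-N$ elements span an $\nn$-stable subspace of $z^{-1}\CC[[z^{-1}]][\log z]$ with Jordan blocks of sizes $N-2,N-4,\dots$.
\end{enumerate}
\end{lem}
\begin{pf}
(i) By Corollary~\ref{cor:local}, the roots of $q_0$ are non-negative integers. So are the exponents of \eqref{eq:Eop} at $0$, which proves the first assertion. Write a solution as $\Lap f$ with $f\in t^{-1}\CC[[t^{-1}]][\log t]$. If $Q\in\cD$ annihilates $g$, then $Qf\in\ker\Lap=\CC[t]$, and hence $Q\nn f=0$. Therefore $\nn f\in\cW$. So the image of $\nn$ on the solutions of $L_E$ lies in $\Lap\cW$, whose blocks have sizes $N-1,N-3,\dots$. This gives the second assertion.

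(ii) On coefficient sequences, $z$ acts by $n\mapsto n-1$ and $\theta_z$ acts by multiplication by $n$. For $v_s:=\lambda^{n+s}/\Gamma(n+s+1)$ we have
\[
zv_s=v_{s-1},\qquad\theta_zv_s=\lambda v_{s-1}-sv_s,
\]
and the functions $z^{-s}e^{\lambda z}$ satisfy the same relations. Divide the series of Proposition~\ref{prop:saddle} by $n!$, expand them in the $v_s$ with $s\in(N-1)/2+\ZZ_{\ge0}$, and replace $v_s$ by $z^{-s}e^{\lambda z}$. This gives the first $N$ solutions. Applying $\Lap$ to the expansions of the elements of $\cW$ at $t=0$ gives a space of solutions isomorphic to $\cW/\ker\nn$. By Corollary~\ref{cor:local}, it has the stated form and dimension $R-N$. Since $\lambda(x)\ne0$, we have $R$ independent solutions in total. \qed
\end{pf}

\begin{prop}\label{prop:degree}
If $m$ is odd, then $L_E$ has degree at most $\lfloor N(2N^2-3N+4)/12\rfloor$.
\end{prop}
\begin{pf}
Let $f_1,\dots,f_R$ be a basis of solutions. For $0\le i\le R$, let $W_i$ be the minor of the matrix $(\p_z^jf_k)_{0\le j\le R,\,1\le k\le R}$ obtained by omitting the row $i$. The monodromy is unipotent, so the $W_i$ are holomorphic on $\CC^\times$ and meromorphic at $0$. The quotients $W_i/W_R$ and $W_R'/W_R$ are rational. Hence $W_i=e^{\kappa(z)}w_i(z)$ with a polynomial $\kappa$ and Laurent polynomials $w_i$, and $L_E$ is proportional to $\sum_i(-1)^iw_i\p_z^i$. Put
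\[
s:=\sum_{j\ge1}j\max(N-2j,0).
\]

We first bound the $w_i$ at $0$. Expand $W_i$ by multilinearity over the sets $\Sigma$ of Lemma~\ref{lem:jordan}. If $e(\Sigma)$ is the sum of the exponents of $z$ in $\Sigma$, the term of $\Sigma$ is $z^{e(\Sigma)+i-\binom{R+1}2}$ times a polynomial in $\log z$. Let $\nu_j$ be the number of members of $\Sigma$ with exponent less than $j$, and put $d_j:=N-2j+2$. Since $d_1+\dots+d_c=R$, Lemmas~\ref{lem:jordan} and~\ref{lem:Elocal}(i) give
\[
e(\Sigma)\ge\sum_{j=1}^c(R-\nu_j)\ge\sum_{j=1}^c(R-d_1-\dots-d_j)=s .
\]
Suppose $i<c$. If $\Sigma$ contains $1,z,\dots,z^i$, its term vanishes, because these $i+1$ columns are supported in $i$ rows. Otherwise the bound for $\nu_j$ is strict for $i<j\le c$, and $e(\Sigma)\ge s+c-i$. So for all $i$,
\begin{equation}\label{eq:at0}
\ord_0w_i\ge s+c-\binom{R+1}2 .
\end{equation}

At infinity, form the same minors from the basis of Lemma~\ref{lem:Elocal}(ii). By Abel's identity and Cramer's rule, they equal the $w_i$ up to a common exponential factor. After the exponentials are removed, each of the first $N$ columns has degree at most $-(N-1)/2$. Apply Lemma~\ref{lem:jordan}, with $x=1/z$, to the other columns multiplied by $z$. It shows that the exponents of $z$ in each set of monomials occurring in these columns have sum at most $-s$. These columns are differentiated $R-N$ distinct numbers of times. Laplace expansion therefore gives
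\begin{equation}\label{eq:atinfty}
\deg w_i\le-\binom N2-s-\binom{R-N}2 .
\end{equation}

By \eqref{eq:at0} and \eqref{eq:atinfty}, the degree of $L_E$ is at most $R-c+N(R-N)-2s$. For $N=2a$ we have $s=(a^3-a)/3$, and this number is $(4a^3-3a^2+2a)/3$. For $N=2a+1$ we have $s=a(a+1)(2a+1)/6$, and it is $(4a^3+3a^2+2a)/3$. In both cases it equals $\lfloor N(2N^2-3N+4)/12\rfloor$. \qed
\end{pf}

\begin{prop}\label{prop:trans}
For all $m,p$ and every algebraic $\alpha\ne0$, the number $E(\alpha)$ is transcendental.
\end{prop}
\begin{pf}
Suppose not. By Corollary~\ref{cor:ab}, all solutions of $L_E$ vanish at $\alpha$. This means that the section $E$ of the vector bundle $\widehat M|_{\CC^\times}$ vanishes at $\alpha$, so $E\in(z-\alpha)\widehat M$. Transforming back, we find $Q\in\cD$ with $g=(\p_t+\alpha)Qg$. The same identity holds for all branches of $g$. Hence the section $\tau:=Q\sigma$ of the flat bundle $\bS|_C$, for $y_0=1$, satisfies
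\begin{equation}\label{eq:tau}
\nabla_{\p_t}\tau+\alpha\tau=\sigma .
\end{equation}
In particular $\tau\ne0$. Let $k\le w$ be the largest integer such that $\tau$ is a section of $\cF^k$. Since $\sigma\in\cF^w$, we have $\nabla_{\p_t}\tau\in\cF^k$. By Proposition~\ref{prop:hodge}(v), $u:=\log\|\bar\tau\|$ is subharmonic on the $t$-plane minus a finite set, and is not identically $-\infty$.

Integrate \eqref{eq:tau} in flat coordinates near a point $a\in\CC$. By Proposition~\ref{prop:growth}, the periods of $\tau$ grow at most like a power of $|\log|t-a||$. By Proposition~\ref{prop:hodge}(iv), so does $\|\tau\|$. Thus $u\le o(|\log|t-a||)$, and $u$ extends to a subharmonic function on $\CC$.

At infinity, a period of $\tau$ has a regular singular expansion, and $\p_t+\alpha$ multiplies its leading term by $\alpha$. So the periods of $\tau$ are $O(|t|^{-1/2}(\log|t|)^K)$, and $\|\tau\|\to0$ by Proposition~\ref{prop:hodge}(iv). Then $u\to-\infty$ as $t\to\infty$, which contradicts the maximum principle. \qed
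\end{pf}

Propositions~\ref{prop:restr} and~\ref{prop:rank} with $y_0=1$ give the irreducibility and the order of $L_G$. We have seen that $L_E$ is irreducible, and the case $N=2$ was treated in Section~2. Together with Propositions~\ref{prop:order}, \ref{prop:degree} and~\ref{prop:trans}, this proves Theorem~\ref{thm:intro}, which we restate.

\begin{thm}
For all $m,p\ge1$, the operators $L_{G_{m,p}}$ and $L_{E_{m,p}}$ are irreducible,
\[
\ord L_{G_{m,p}}=
\begin{cases}
m^2-1&\text{if $m=p$ is even},\\
\lfloor N^2/4\rfloor&\text{otherwise},
\end{cases}
\]
and $0$ is the only algebraic point at which $E_{m,p}$ takes an algebraic value. For odd $m$,
\[
\ord L_{E_{m,p}}=\Bigl\lfloor\frac{(N+1)^2}4\Bigr\rfloor,\qquad
\deg L_{E_{m,p}}\le\Bigl\lfloor\frac{N(2N^2-3N+4)}{12}\Bigr\rfloor .
\]
\end{thm}

\end{document}
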